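\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3.25cm,bottom=3.2cm,left=26mm,right=26mm]{geometry}
\usepackage{hyperref}

\newcommand{\M}{\mathbb{M}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\ban}[1]{\langle #1\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Michor--Mumford conjecture in H-type groups]{A short proof of the Michor--Mumford conjecture in Hilbertian H-type groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magnani and Tiberio proved that if a weak, graded Riemannian metric on a Hilbertian H-type group has a degenerate geodesic distance, then its sectional curvature is unbounded from above. We give a short, self-contained proof. By the Cauchy--Schwarz inequality, an upper bound on the curvature also bounds the Lie product in the weak norm, and one integration then bounds the length of curves from below. The argument is quantitative, and it locates planes of large curvature along any sufficiently short curve with prescribed endpoints in the center.
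\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Riemannian metric on an infinite dimensional manifold need not induce the topology of the tangent spaces. For these \emph{weak} metrics the geodesic distance may be \emph{degenerate}, meaning that it vanishes on some pair of distinct points. Examples go back to Eliashberg and Polterovich \cite{EP} and to Michor and Mumford \cite{MM}, who conjectured that degeneracy is related to unbounded sectional curvature. An account of the problem is given in \cite[Section~1.2]{BHP}.

Magnani and Tiberio first studied the question for a specific metric on the infinite dimensional Heisenberg group \cite{MT23}. In \cite{MT} they introduced \emph{Hilbertian H-type groups} $\M=\V\oplus\W$, which extend the groups of Kaplan \cite{Kap}, and they proved the following form of the conjecture. As in their work, the curvature is defined by Arnold's formula on those planes where the formula makes sense. All definitions are recalled in Section~\ref{sec:def}.

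\begin{theorem}[{\cite[Theorem~1.1]{MT}}]\label{thm:main}
If a weak, graded Riemannian metric on a Hilbertian H-type group has a degenerate geodesic distance, then there are planes $Q_n\subset T_0\M$ on which the sectional curvature is defined and $K(Q_n)\to+\infty$.
\end{theorem}

The purpose of this note is to give a simpler proof. We obtain the theorem from the following inequality, in which $\|\cdot\|$ is the weak norm at the unit element and $d$ is the geodesic distance.

\begin{theorem}[Lower bound for the distance]\label{thm:bound}
Let $\M=\V\oplus\W$ carry a weak, graded Riemannian metric, and let $\kappa\ge0$. Suppose that $K\le\kappa^2$ on every plane $\spn\{z,x\}$, with $z\in\W$ and $x\in\V$, on which $K$ is defined. Then
\[
\|p\|\le d(0,p)+\frac{\kappa}{2}\,d(0,p)^2\qquad\text{for all }p\in\M.
\]
\end{theorem}

The proof in \cite{MT} passes through a comparison between the weak norm and the Hilbert norm. It first invokes the fact that strong metrics have nondegenerate distances, which provides a sequence of unit vectors whose weak norms tend to zero. This sequence is moved into $\V$ using $\dim\W<\infty$, and then into the range of the operator $A$ that represents the metric \cite[Lemmas~4.3 and~6.5]{MT}. Finally, the numerator and the denominator of the curvature are estimated separately along it \cite[Theorem~6.6]{MT}. (Numbers refer to the arXiv version.)

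Our proof omits all these steps. Its idea is that the curvature bound is already a bound on the Lie product,
\[
\|[x,y]\|\le2\kappa\,\|x\|\,\|y\|,
\]
and that the Lie product is the only term by which the velocity of a curve differs from its left translate to the origin. We need neither the theory of strong metrics nor any auxiliary sequence, and all the estimates are in the weak norm. The complete argument is in Section~\ref{sec:proof}.

Several ingredients are known. The planes we use, their curvature and the density of the range of $A$ appear in \cite[Lemma~6.4 and Proposition~3.5]{MT}, and we derive them again in a few lines. In finite dimensions, the curvature of a plane containing a central vector is classical \cite{Mil,Ebe}. The final integration is the usual estimate of area by length; see \cite[Section~3]{DG} for related estimates for strong metrics. Our contribution is to join these facts through the bound on the Lie product. Lu \cite{Lu} has also approached the conjecture in contrapositive form, by means of Jacobi fields. That approach assumes a Levi-Civita connection, which strictly weak, graded metrics on $\M$ do not have \cite[Theorem~1.3]{MT}.

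Magnani and Tiberio also show that every strictly weak metric has a degenerate distance and, when graded, curvature unbounded in both directions. These facts are not needed for Theorem~\ref{thm:main}, but we recover them briefly in Section~\ref{sec:deg}.

\begin{theorem}[{\cite[Theorems~1.2 and~1.4]{MT}}]\label{thm:weak}
Let $\M$ be a Hilbertian H-type group.
\begin{enumerate}
\item For a strictly weak, left invariant Finsler metric $F$, we have $d_F(p,q)=0$ exactly when $q-p\in\W$.
\item For a strictly weak, graded Riemannian metric, there are planes $P_n,Q_n\subset T_0\M$ on which the curvature is defined, with $K(P_n)\to-\infty$ and $K(Q_n)\to+\infty$.
\end{enumerate}
\end{theorem}

\section{H-type groups and their weak metrics}\label{sec:def}

This section fixes the definitions, which are those of \cite{MT}.

\subsection{Hilbertian H-type groups}
Let $\M$ be a real Hilbert space with scalar product $\ban{\cdot,\cdot}$ and norm $|\cdot|$. Topological terms always refer to this norm. Let $\M=\V\oplus\W$ be an orthogonal splitting into nonzero closed subspaces with $\dim\W<\infty$, and write $p=p_1+p_2$ accordingly. Let $[\cdot,\cdot]$ be a continuous Lie product with $[\M,\M]\subset\W$ and $[\M,\W]=\{0\}$. For $z\in\W$, the bounded operator $J_z:\V\to\V$ is defined by
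\begin{equation}\label{eq:J}
\ban{J_zx,y}=\ban{z,[x,y]},\qquad x\in\V,\ y\in\M.
\end{equation}
(Both sides vanish for $y\in\W$.) If $J_z^2=-|z|^2\Id_\V$ for all $z\in\W$, then $\M$ with the operation $p\cdot q=p+q+\frac12[p,q]$ is a \emph{Hilbertian H-type group}. In particular, $J_z$ has a bounded inverse whenever $z\neq0$.

\subsection{Weak metrics and geodesic distances}
A \emph{weak, left invariant Riemannian metric} is obtained by left translation from a continuous, positive definite scalar product $\sigma$ on $T_0\M=\M$. We denote its norm by $\|\cdot\|$. The metric is \emph{graded} if $\sigma(\V,\W)=0$, and \emph{strictly weak} if $\|\cdot\|$ is not equivalent to $|\cdot|$. By the Riesz theorem,
\[
\sigma(a,b)=\ban{Aa,b}
\]
for a bounded, injective operator $A$. If $\sigma$ is graded, then $A(\V)\subset\V$ and $A(\W)\subset\W$.

Let $\gamma:[0,1]\to\M$ be continuous and piecewise smooth. Its velocity, left translated to the origin, is
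\begin{equation}\label{eq:u}
u=\dot\gamma-\tfrac12[\gamma_1,\dot\gamma_1],\qquad\text{so that}\quad u_1=\dot\gamma_1,
\end{equation}
and its length is $\int_0^1\|u\|\,dt$. The \emph{geodesic distance} $d(p,q)$ is the infimum of the lengths of such curves from $p$ to $q$. It is left invariant and satisfies the triangle inequality.

Replacing $\|\cdot\|$ by any continuous norm $F$ with $F(a_i)\le CF(a)$ for $i=1,2$, we get a \emph{weak, left invariant Finsler metric} and its distance $d_F$. It is strictly weak if $F$ is not equivalent to $|\cdot|$.

\subsection{Arnold's formula}
For $a,b\in\M$, let $B(a,b)\in\M$ be the unique vector, if there is one, such that
\[
\sigma(B(a,b),y)=\sigma(a,[b,y])\qquad\text{for all }y\in\M.
\]
Let $a,b$ be $\sigma$-orthonormal. The sectional curvature of $\spn\{a,b\}$ is \emph{defined} when the four vectors $B(a,a)$, $B(a,b)$, $B(b,a)$, $B(b,b)$ exist. Its value is given by Arnold's formula \cite{Arn}, \cite[Section~6.2]{MT}:
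\begin{equation}\label{eq:Arnold}
\begin{split}
K={}&\tfrac14\|B(a,b)+B(b,a)\|^2+\tfrac12\,\sigma\big([a,b],B(a,b)-B(b,a)\big)\\
&-\tfrac34\|[a,b]\|^2-\sigma\big(B(a,a),B(b,b)\big).
\end{split}
\end{equation}
For a graded metric, $\sigma(a,[b,\cdot])$ vanishes identically if $a\in\V$ or $b\in\W$. Thus
\begin{equation}\label{eq:zero}
B(a,b)=0\qquad\text{whenever }a\in\V\text{ or }b\in\W.
\end{equation}

\section{Blow-up of the sectional curvature}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
\emph{Step 1: the planes.} Fix $z\in\W$ with $\|z\|=1$. Since $Az$ is a nonzero vector of $\W$, we can define the injective operator $T=J_{Az}^{-1}A:\V\to\V$. By \eqref{eq:J},
\begin{equation}\label{eq:key}
\sigma(z,[Tv,y])=\ban{J_{Az}Tv,y}=\sigma(v,y)\qquad\text{for all }v\in\V,\ y\in\M.
\end{equation}
This says that $B(z,Tv)=v$. For $v\ne0$, take $a=z$ and $b=Tv/\|Tv\|$ in \eqref{eq:Arnold}. Then $B(a,b)=v/\|Tv\|$, the other three $B$-vectors vanish by \eqref{eq:zero}, and $[a,b]=0$. Hence the curvature is defined, and
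\begin{equation}\label{eq:K}
K\big(\spn\{z,Tv\}\big)=\frac{\|v\|^2}{4\|Tv\|^2}.
\end{equation}

\emph{Step 2: the Lie product.} By \eqref{eq:K} and the hypothesis, $\|v\|\le2\kappa\|Tv\|$. So \eqref{eq:key} and the Cauchy--Schwarz inequality give
\[
\sigma(z,[x,y])\le2\kappa\,\|x\|\,\|y\|\qquad\text{for all }x\in T(\V),\ y\in\V.
\]
A vector $w\in\V$ with $\ban{A(\V),w}=0$ has $\|w\|^2=\ban{Aw,w}=0$. Therefore $A(\V)$ is dense in $\V$, and so is $T(\V)=J_{Az}^{-1}A(\V)$. By continuity, the last inequality holds for every $x\in\V$. As the unit vector $z\in\W$ was arbitrary and $[x,y]\in\W$, we get
\begin{equation}\label{eq:bracket}
\|[x,y]\|\le2\kappa\,\|x\|\,\|y\|\qquad\text{for all }x,y\in\V.
\end{equation}

\emph{Step 3: the curves.} Let $\gamma$ be a curve of length $L$ from $0$ to $p$, and let $s(t)=\int_0^t\|u\|$ be its arc length. Since $\dot\gamma_1=u_1$ and the metric is graded, we have $\|\dot\gamma_1\|\le\dot s$, and hence $\|\gamma_1\|\le s$. Integrating \eqref{eq:u} gives
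\begin{equation}\label{eq:end}
p=\int_0^1u\,dt+\frac12\int_0^1[\gamma_1,\dot\gamma_1]\,dt.
\end{equation}
By \eqref{eq:bracket}, it follows that
\[
\|p\|\le L+\kappa\int_0^1s\,\dot s\,dt=L+\frac\kappa2L^2.
\]
We conclude by taking the infimum over $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By left invariance, $d(0,p)=0$ for some $p\neq0$. The conclusion of Theorem~\ref{thm:bound} then fails for $\kappa=n$, for every positive integer $n$. So there is a plane $Q_n$ on which the curvature is defined and $K(Q_n)>n^2$.
\end{proof}

\begin{remark}[Short curves and planes of large curvature]
The introduction of \cite{MT} leaves open how the shrinking curves are related to the planes of the blow-up. The proof above gives one answer. Let $\gamma$ join $0$ to $p\in\W\setminus\{0\}$ with length $L<\|p\|$. Set $z=p/\|p\|$ and $m=2(\|p\|-L)/L^2$. At some time $t$ we must have
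\[
\sigma\big(z,[\gamma_1(t),\dot\gamma_1(t)]\big)>m\,\|\gamma_1(t)\|\,\|\dot\gamma_1(t)\|,
\]
since otherwise the $\sigma$-product of \eqref{eq:end} with $z$ would give $\|p\|\le L+mL^2/4<\|p\|$. This strict inequality persists when $\gamma_1(t)$ is replaced by any sufficiently close vector $x=Tv$ of the dense subspace $T(\V)$. Then \eqref{eq:key} gives $\|v\|>m\|x\|$, and \eqref{eq:K} gives
\[
K\big(\spn\{p,x\}\big)>\frac{(\|p\|-L)^2}{L^4}.
\]
Thus, up to an arbitrarily small perturbation, the endpoint of the curve and one of its horizontal positions span a plane of large curvature.
\end{remark}

\begin{remark}[On the hypotheses]
This section uses the H-type condition only through the invertibility of $J_z$ for $z\neq0$, and it never uses $\dim\W<\infty$.

When $\dim\W<\infty$, Theorem~\ref{thm:main} also holds for weak, left invariant metrics that are not graded. Indeed, let $P$ be the $\sigma$-orthogonal projection onto $\W$. The map $\Phi(a)=a-Pa_1$ is a bounded linear isomorphism with $[\Phi a,\Phi b]=[a,b]=\Phi[a,b]$, so it is an automorphism of $\M$. The metric $\sigma(\Phi\,\cdot,\Phi\,\cdot)$ is graded, and $\Phi$ carries its lengths, $B$-vectors and curvatures to those of $\sigma$.
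\end{remark}

\section{Degenerate geodesic distances}\label{sec:deg}

For the first part of Theorem~\ref{thm:weak}, we replace the explicit horizontal curves of \cite{MT} by a group commutator. This device is standard in sub-Riemannian geometry, and commutators are also used to prove degeneracy in \cite{EP,BHP}.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
(1) Since $u_1=\dot\gamma_1$, we have $F(q_1-p_1)\le C\,d_F(p,q)$. Hence $d_F(p,q)=0$ forces $q-p\in\W$. For the converse, by left invariance it suffices to show that $d_F(0,z)=0$ for every $z\in\W$.

The operator $J_z$ is skew-adjoint, so $|J_zx|^2=|z|^2|x|^2$. Polarizing in $z$ gives $\ban{w,[x,J_zx]}=\ban{J_wx,J_zx}=|x|^2\ban{w,z}$ for all $w\in\W$. Thus $[x,J_zx]=z$ for $x\in\V$ with $|x|=1$.

The segment from $0$ to $a$ has length $F(a)$, and $a\cdot b\cdot(-a)\cdot(-b)=[a,b]$. It follows that $d_F(0,[a,b])\le2F(a)+2F(b)$. Let $F\le c\,|\cdot|$, and take $a=tx$ and $b=J_zx/t$. We obtain
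\[
d_F(0,z)\le2t\,F(x)+\frac{2c\,|z|}{t}\qquad\text{for all }t>0\text{ and }x\in\V\text{ with }|x|=1.
\]
The infimum of $F(x)$ over these $x$ is zero. Otherwise $F$ would be equivalent to $|\cdot|$ on $\V$, as it is on the finite dimensional space $\W$, and then on all of $\M$ because $F(a_i)\le CF(a)$. Taking the infimum in $x$ and then letting $t\to\infty$ gives $d_F(0,z)=0$.

(2) By part (1) the distance is degenerate, so Theorem~\ref{thm:main} provides the planes $Q_n$. For $\sigma$-orthonormal $x,y\in\V$, formulas \eqref{eq:Arnold} and \eqref{eq:zero} give
\[
K\big(\spn\{x,y\}\big)=-\tfrac34\|[x,y]\|^2.
\]
Suppose that all these curvatures were at least $-3\kappa^2$ for some $\kappa\ge0$. Then \eqref{eq:bracket} would hold for $\sigma$-orthogonal pairs. It would then hold for all pairs, since subtracting from $y$ its $\sigma$-projection on $x$ preserves $[x,y]$ and does not increase $\|y\|$. Step~3 of the proof of Theorem~\ref{thm:bound} would show that the distance is nondegenerate, a contradiction. This provides the planes $P_n$.
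\end{proof}

\end{document}
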